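\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem*{exa*}{Example}
\def\on{\operatorname}
\def\Map{\on{Map}}\def\Hom{\on{Hom}}\def\End{\on{End}}\def\Fun{\on{Fun}}
\def\Dir{\on{Dir}}\def\Mod{\on{Mod}}\def\HH{\on{HH}}
\def\B{\mathcal B}\def\C{\mathcal C}\def\Z{\mathcal Z}\def\F{\mathcal F}
\def\P{\mathcal P}\def\Nc{\mathcal N}\def\W{\mathcal W}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\ZZ{\mathbb Z}
\def\lra{\longrightarrow}
\setlist[enumerate,1]{label=(\arabic*)}

\title{Categorified cohomology and Lefschetz fibrations on cotangent bundles}
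\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the cohomology theory represented by the categorified Dold-Kan nerve with Fukaya categories, in all degrees and for closed smooth manifolds of all dimensions. A triangulation of such a manifold $M$ gives rise to an iterated Lefschetz fibration on $T^*M$ with one critical point for each simplex, and its Fukaya-Seidel complex is the categorified cochain complex of the triangulation. We also prove a categorified Poincar\'e duality theorem which characterizes homology manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

The cocycles of a simplicial complex $K$ with coefficients in an abelian group $B$ are represented by an Eilenberg-MacLane space: if $\on N$ denotes the Dold-Kan nerve, then
\[
Z^k(K;B)=\Hom(K,\on N(B[k])).
\]
In \cite{Dyc21}, Dyckerhoff replaces $B$ by a stable $\infty$-category $\B$ and $\on N$ by a categorified nerve $\Nc$. He predicts that the objects $\Nc(\B[k])$ represent a categorified cohomology theory with applications to Fukaya categories. The prediction rests on the case where $k=1$ and $K$ is a surface, which leads to the topological Fukaya categories of \cite{DK18,Dyc17}.

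In this work, we confirm it in every degree and dimension. The $\infty$-categories
\[
\Z^k(K;\B)=\Map(K,\Nc(\B[k]))
\]
are the kernels of the differentials in a complex of stable $\infty$-categories
\[
\C^0(K;\B)\overset{\delta}{\lra}\C^1(K;\B)\overset{\delta}{\lra}\C^2(K;\B)\overset{\delta}{\lra}\cdots
\]
which categorifies the simplicial cochain complex. On the geometric side, an iterated Lefschetz fibration has a \emph{Fukaya-Seidel complex}, introduced by Christ, Dyckerhoff, and Walde \cite{CDW23}.

\begin{thm*}
Let $K$ be a smooth triangulation, with ordered vertices, of a closed $m$-manifold $M$. There are Weinstein manifolds
\[
T^*M\cong W_0,\;W_1,\;\dots,\;W_m,\qquad \dim W_k=2(m-k),
\]
and Lefschetz fibrations on $W_k$, with fiber $W_{k+1}$ and one critical point for each $k$-simplex, whose Fukaya-Seidel complex is equivalent to $\C^\bullet(K;\Mod_\ZZ)$. In particular, for $0\le k\le m$,
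\[
\Map(K,\Nc(\Mod_\ZZ[k]))\simeq\Mod\W(W_k),
\]
where $\W$ denotes the wrapped Fukaya category.
\end{thm*}

The precise statement is Theorem \ref{thm:main}. Our second result, Theorem \ref{thm:pd}, needs no smooth structure.

\begin{thm*}
An $m$-cycle on an $m$-dimensional complex $K$, with coefficients in a field $\Bbbk$, induces Calabi-Yau structures on all differentials of $\C^\bullet(K;\on{Perf}\Bbbk)$ if and only if it is the fundamental cycle of a homology manifold. In this case the differentials are spherical, and $\Z^k(K;\on{Perf}\Bbbk)$ is Calabi-Yau of dimension $m-k$.
\end{thm*}

\begin{exa*}
Let $M$ be a surface. Then:
\begin{itemize}
\item $W_2$ is the set of triangles, and $\C^2$ consists of one object for each triangle.
\item $W_1$ is a thickening of the dual graph, with ribbon structure determined by the order of the vertices. An object of $\C^1$ assigns to each triangle a $3$-term complex $A_{01}\to A_{02}\to A_{12}$, and it lies in $\Z^1$ if all these complexes are exact.
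\item $W_0\cong T^*M$ has fiber $W_1$, and its vanishing cycles are the boundaries of the dual $2$-cells. An object of $\C^0$ is a diagram of shape $K$, and it lies in $\Z^0$ if it is a local system.
\end{itemize}
\end{exa*}

These results relate to earlier work as follows.
\begin{enumerate}[label=(\Roman*)]
\item For $k=0$, the last equivalence is Abouzaid's description of $\W(T^*M)$ by local systems \cite{Abo11}. For $k=1$, the local categories are those of Nadler's arboreal singularities of type $A$ \cite{Nad17}.
\item For a single simplex, $\Z^k$ is the module category of a higher Auslander algebra \cite{DJW19}, and hence a partially wrapped Fukaya category of a symmetric product of a disk \cite{DJL21}. Shende and Zhou \cite{SZ26} study gluing for symmetric products of surfaces. Here the gluing takes place over a manifold of arbitrary dimension.
\item Lefschetz fibrations exist on all Weinstein manifolds \cite{GP17}. On $T^*M$, Giroux \cite{Gir25} constructs one with as many critical points as a given Morse function. Our theorem shows that $m+1$ critical points suffice for every connected $M$, and this bound is optimal (Corollary \ref{cor:crit}).
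\item Calabi-Yau structures on topological Fukaya categories of surfaces are due to Brav and Dyckerhoff \cite{BD19}. Our proof of duality uses the formal properties of directed categories found in \cite{Sei12,KPS21}.
\end{enumerate}

The main geometric ingredient is a system of Lagrangian permutohedra whose faces are products of smaller ones. It is a Lagrangian version of the cube flow category of \cite{LS14}. Its construction is modelled on the Toda lattice, whose flow sorts particles by momentum \cite{Mos75} and whose isospectral manifolds compactify to permutohedra \cite{Tom84}.

For $k>0$, the $\infty$-category $\Z^k(K;\B)$ depends on the triangulation, as does the group $Z^k(K;B)$. We do not construct the triangulation independent invariants asked for in \cite{Dyc25}. In our picture the invariant object is $T^*M$, and $K$ plays the role of a flag of hyperplane sections.

\section{The categorified cochain complex}

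\subsection{Basic definitions}

An \emph{ordered complex} $K$ is a finite regular cell complex with vertices $0,\dots,N$ whose closed cells are simplices. Different simplices may have the same vertices. We regard $K$ both as a simplicial set and as the poset of its nonempty simplices. For each $k$, we fix a total order $\prec$ on the $k$-simplices which refines the preorder given by $\sum_{v\in\tau}2^v$.

\begin{defi}
Let $\B$ be a stable $\infty$-category. We denote by $\C^k(\Delta^n;\B)$ the $\infty$-category of diagrams $A:\Fun([k],[n])\to\B$ which vanish on all degenerate simplices. For any diagram $A$ and $\sigma:[k+1]\to[n]$, let $(\delta A)(\sigma)$ be the total cofiber of the cube
\[
[1]^{k+1}\lra\B,\qquad j\mapsto A(\sigma_{0+j_0},\sigma_{1+j_1},\dots,\sigma_{k+j_k}).
\]
If $\sigma_i=\sigma_{i+1}$, this cube is constant in direction $i$. We thus obtain an exact functor $\delta:\C^k(\Delta^n;\B)\to\C^{k+1}(\Delta^n;\B)$, natural in $[n]$. Its kernel is denoted by $\Z^k(\Delta^n;\B)$.
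\end{defi}

The kernel $\Z^k(\Delta^n;\B)$ is exactly the description of $\Nc(\B[k])_n$ given in \cite{Dyc21}. If $A$ is a cochain, the only vertices of the cube which can be nonzero are the faces of $\sigma$. Hence $\delta$ categorifies the simplicial coboundary.

We will need twisted coefficients. A \emph{local system} on $K$ is a functor $\sigma\mapsto\B_\sigma$ from $K^{\on{op}}$ to stable $\infty$-categories which sends all arrows to equivalences. We set
\[
\C^k(K;\B)=\lim_{\sigma\in K^{\on{op}}}\C^k(\Delta^\sigma;\B_\sigma),\qquad
\Z^k(K;\B)=\lim_{\sigma\in K^{\on{op}}}\Z^k(\Delta^\sigma;\B_\sigma).
\]
Both only involve the restriction of $\B$ to simplices of dimension $\ge k$. For constant $\B$, the second limit is $\Map(K,\Nc(\B[k]))$.

Let $\tau$ be a $k$-simplex. Evaluation identifies the cochains supported at $\tau$ with $\B_\tau$, and we write $E_\tau:\B_\tau\to\C^k$ for the inverse. We denote by $\Z^{k+1}_\tau\subset\Z^{k+1}$ the full subcategory of cocycles supported on simplices which contain $\tau$.

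\subsection{Cochains on a simplex}

In this subsection $K=\Delta^n$ and $\B$ is constant. For intervals $J_i\subset[n]$, let $\langle J_0,\dots,J_k\rangle\otimes B$ be the diagram which is constant with value $B$ on those $\tau$ with $\tau_i\in J_i$ for all $i$, and zero elsewhere. For $a:[k]\to[n]$, put
\[
P_a=\langle[a_0,a_1),\dots,[a_{k-1},a_k),[a_k,n]\rangle.
\]
This is a cochain, and it vanishes if $a$ is degenerate. Define $h:\C^{k+1}\to\C^k$ by $(hA)(\tau)=A(0,\tau)$. The equivalence in part (2) below is known from \cite{DJW19}.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item We have $\Map(P_a\otimes B,A)\simeq\Map(B,A(a))$ for $A\in\C^k$, and $\delta P_a\simeq P_{(0,a)}$. Further, $\delta^2\simeq0$.
\item The functor $h$ is right adjoint to $\delta$. The adjunction restricts to an equivalence between $\Z^{k+1}(\Delta^n)$ and the cochains vanishing on all simplices which contain $0$. The latter form $\C^k(\Delta^{\{1,\dots,n\}})$.
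\item Let $U\subset\Fun([k],[n])$ be upward closed. If the cochain $A$ vanishes on $U$ and the cochain $A'$ is supported on $U$, then
\[
\Map(A',A)\simeq0\quad\text{and}\quad\delta:\Map(A,A')\overset{\simeq}{\lra}\Map(\delta A,\delta A').
\]
\item For every $k$-dimensional face $\tau\ne[n]$, the functor $\delta E_\tau:\B\to\Z^{k+1}_\tau$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The diagram $G_a=\langle[a_0,n],\dots,[a_k,n]\rangle$ is free on $a$. Its coboundary is computed one factor at a time: $(\delta G_a)(\sigma)$ is the indicator of the conditions $\sigma_i<a_i\le\sigma_{i+1}$. Thus $\delta G_a\simeq P_{(0,a)}$.

For $i<k$, write the indicator of $[a_i,a_{i+1})$ as the cofiber of $[a_{i+1},n]\to[a_i,n]$. This exhibits $P_a$ as the total cofiber of a cube with final vertex $G_a$, whose other vertices are free on degenerate simplices. Those vertices are annihilated by $\delta$ and have no maps to cochains, which gives both formulas.

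By successively coning off minimal elements of the support, every cochain supported on an upward closed set $U$ is an iterated extension of cochains $P_a\otimes B$ with $a\in U$. Since $\delta^2P_a\simeq P_{(0,0,a)}=0$, we get $\delta^2\simeq0$.

(2) The inclusion of the final vertex of the cube defines a map $u:A\to h\delta A$. It is an equivalence if $A$ vanishes on the simplices which contain $0$, because then all other vertices of the cube are zero. We check on generators that $u$ is a unit. If $a_0>0$, both $\Map(\delta P_a\otimes B,A')$ and $\Map(P_a\otimes B,hA')$ evaluate compatibly to $\Map(B,A'(0,a))$. If $a_0=0$, both vanish.

Finally, $h$ is conservative on cocycles. Indeed, if $hA\simeq0$, then the cocycle condition at $(0,\sigma)$ gives $A(\sigma)\simeq0$.

(3) We may take $A'=P_a\otimes B$ with $a\in U$ nondegenerate. The first claim follows from (1). If $a_0>0$, the unit of $A'$ is an equivalence, and the second claim follows from (2). If $a_0=0$, then $\delta A'\simeq0$ and
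\[
P_a=\langle[0,b_0],(b_0,b_1],\dots,(b_{k-1},b_k]\rangle,\qquad b=(a_1-1,\dots,a_k-1,n)\ge a.
\]
The dual of the first formula in (1) gives $\Map(A,A')\simeq\Map(A(b),B)$. This vanishes because $b\in U$.

(4) Let $v$ be the least vertex not in $\tau$. The value of $\delta E_\tau(B)$ at $\tau\cup\{v\}$ is a shift of $B$. It therefore suffices to show that evaluation at $\tau\cup\{v\}$ is an equivalence $\Z^{k+1}_\tau\to\B$. We argue by induction on $|\tau|$. For $\tau=\emptyset$, this says that a functor $[n]\to\B$ inverting all arrows is determined by its value at $0$.

Let $\tau\neq\emptyset$. By (2), a cocycle is of the form $\delta A$ with $A\in\C^k(\Delta^{\{1,\dots,n\}})$, and its value at $(0,\sigma)$ is $A(\sigma)$. If $0\notin\tau$, it lies in $\Z^{k+1}_\tau$ exactly when $A$ is supported at $\tau$. If $0\in\tau$, it does so exactly when $A\in\Z^k_{\tau\setminus0}(\Delta^{\{1,\dots,n\}})$, and the induction hypothesis applies.
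\end{proof}

\subsection{Cochains as a directed category}

Let $Y_i:\B_i\to\Z$, $1\le i\le r$, be exact functors. We denote by $\Dir(Y_1,\dots,Y_r)$ the stable $\infty$-category of filtered objects
\[
0=F_{r+1}\to F_r\to\dots\to F_1
\]
in $\Z$, equipped with objects $B_i\in\B_i$ and equivalences $F_i/F_{i+1}\simeq Y_i(B_i)$. We write $\on{tot}$ for the functor $F_1$.

\begin{prop}\label{prop:dir}
Let $\B$ be a local system on an ordered complex $K$.
\begin{enumerate}
\item For each $k$-simplex $\tau$, there is an equivalence $\lim_{\sigma>\tau}\B_\sigma\simeq\Z^{k+1}_\tau(K;\B)$ which only involves the $\B_\sigma$ with $\dim\sigma>k$. It identifies $\delta E_\tau$ with the canonical functor from $\B_\tau$ to the limit.
\item There is an equivalence $\C^k(K;\B)\simeq\Dir((\delta E_\tau)_\tau)$, where $\tau$ runs through the $k$-simplices in the order $\prec$. Under it, $\delta$ corresponds to $\on{tot}$ and $A(\tau)$ to $B_\tau$.
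\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is the limit of the equivalences in Lemma \ref{lem:local}(4), which are natural in the ambient simplex.

For (2), note that in each simplex the $k$-faces $\succeq\tau$ are the nondegenerate elements of an upward closed set. Restricting to this set and extending by zero gives every cochain $A$ a functorial filtration $A_{\succeq\tau}$ with graded pieces $E_\tau(A(\tau))$. Applying $\delta$ to it defines an exact functor to $\Dir$.

Both sides are generated under extensions by the objects $E_\tau(B)$ and their images $T_\tau(B)$. Directly from the definition of $\Dir$,
\[
\Map(T_\tau B,T_{\tau'}B')\simeq
\begin{cases}
\Map(\delta E_\tau B,\delta E_{\tau'}B')&\text{if }\tau\prec\tau',\\
\Map(B,B')&\text{if }\tau=\tau',\\
0&\text{if }\tau\succ\tau'.
\end{cases}
\]
Mapping spectra in $\C^k(K;\B)$ are limits of those on the simplices. Lemma \ref{lem:local}(3) therefore shows that our functor is fully faithful on the generators.
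\end{proof}

\section{The Lefschetz tower of a triangulation}

\subsection{Basic definitions}

We call a Liouville manifold Weinstein if it is so up to deformation. Following \cite{GP17}, a \emph{Lefschetz fibration} is given by a Weinstein manifold $F$, the fiber, and a sequence of exact parametrized Lagrangian spheres $V_1,\dots,V_r\subset F$, the vanishing cycles. Its total space $W$ is obtained from $\CC\times F$ by attaching Weinstein handles along Legendrian lifts of the $V_i$, placed over successive rays in $\CC$. A copy of $F$ between the last and the first ray serves as a stop. Disjoint vanishing cycles may share a ray, in which case their order is immaterial.

Fix grading and orientation data on $W$, and restrict them to $F$. We write $\F(W)$ and $\F(W,F)$ for the $\infty$-categories of modules over the wrapped and the partially wrapped Fukaya category with coefficients in $\ZZ$. Restriction along the Orlov functor $\W(F)\to\W(W,F)$ defines $\partial:\F(W,F)\to\F(F)$. Our only input from Floer theory is Seidel's description of Fukaya categories by vanishing cycles \cite{Sei08}, in the following form.

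\begin{prop}[Ganatra, Pardon, Shende]\label{prop:gps}
For the appropriate orientation of the base, there is a $\ZZ$-linear equivalence
\[
\F(W,F)\simeq\Dir(Y_1,\dots,Y_r),\qquad Y_i=-\otimes V_i:\Mod_\ZZ\to\F(F).
\]
Under it, $\partial$ corresponds to $\on{tot}$, and $B_i$ is the value of a module on the cocore of the $i$th handle. The kernel of $\partial$ is $\F(W)$.
\end{prop}

\begin{proof}
We recall how this follows from the theorems of \cite[\S1]{GPS24}. Cut the base into $r$ half-planes, each containing one critical value, and a disk with $r+1$ boundary intervals. By the K\"unneth theorem and generation by cocores, modules over the middle piece are $r$-step filtered objects of $\F(F)$. The restrictions to the boundary intervals are the graded pieces and the total object. The category of the $i$th outer piece is generated by one exceptional thimble, the cocore, whose restriction to $F$ is $V_i$. The pushout formula now gives $\Dir$. The last claim is stop removal.
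\end{proof}

A \emph{Lefschetz tower} is a sequence $W_0,\dots,W_m$ in which $W_m$ is a finite set and $W_k$ is the total space of a Lefschetz fibration with fiber $W_{k+1}$. We put $W_{m+1}=\emptyset$. The \emph{Fukaya-Seidel complex} of the tower has terms $\F(W_k,W_{k+1})$ and differentials
\[
\F(W_k,W_{k+1})\overset{\partial}{\lra}\F(W_{k+1})\subset\F(W_{k+1},W_{k+2}).
\]
This is the version for module categories of the complex in \cite{CDW23}.

\subsection{Statement of the theorem}

A \emph{smooth triangulation} of $M$ is an ordered complex whose barycentric subdivision is a Whitehead triangulation of $M$.

\begin{thm}\label{thm:main}
Let $K$ be a smooth triangulation of a closed $m$-manifold $M$. There is a Lefschetz tower $W_0,\dots,W_m$ whose vanishing cycles in $W_{k+1}$ are indexed by the $k$-simplices of $K$, such that:
\begin{enumerate}
\item $W_0$ is exact symplectomorphic to $T^*M$.
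\item For the grading and orientation data induced by the cotangent fibers, the Fukaya-Seidel complex is equivalent to $\C^\bullet(K;\Mod_\ZZ)$. In particular, $\F(W_k)\simeq\Z^k(K;\Mod_\ZZ)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:crit}
For every closed connected $m$-manifold $M$, the cotangent bundle $T^*M$ admits a Lefschetz fibration with $m+1$ critical points. For the torus, no smaller number is possible.
\end{cor}

\begin{proof}
By Pezzana's theorem \cite{Pez74}, every closed connected PL $m$-manifold is the realization of an ordered complex with $m+1$ vertices. By \cite{BC23}, the number of critical points exceeds the Rouquier dimension of the wrapped Fukaya category. For $T^*T^m$ over a field, this dimension is $m$.
\end{proof}

From now on, $\emptyset$ is allowed as a simplex of dimension $-1$.

\subsection{Lagrangian permutohedra}

Let $\Pi$ be the symplectic plane with Darboux coordinates $(q,p)$. Given real numbers $t_0,\dots,t_N$ and $R$, we put
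\[
c_\tau=\sum_{v\in\tau}t_v,\qquad\gamma_\tau=\{p=c_\tau,\;q\ge R\}\subset\Pi.
\]

\begin{prop}\label{prop:perm}
There are numbers $t_v>\sum_{w<v}t_w$ and, for all $\rho<\sigma$, Lagrangians $\P(\rho,\sigma)\subset\Pi^d$ with $d=\dim\sigma-\dim\rho-1$, such that the following hold for all large $R$.
\begin{enumerate}[label=(P\arabic*)]
\item The pair $(\Pi^d,\P(\rho,\sigma))$ is symplectomorphic to $(\CC^d,\RR^d)$.
\item For $1\le j\le d$,
\[
\P(\rho,\sigma)\cap\{q_j\ge R\}=\coprod_{\substack{\rho<\tau<\sigma\\ \dim\tau=\dim\rho+j}}\P(\rho,\tau)\times\gamma_\tau\times\P(\tau,\sigma).
\]
\item On $\P(\rho,\sigma)$, the $p_j$ are bounded and the $q_j$ are bounded below. The subset $\overline\P(\rho,\sigma)$ on which all $q_j\le R$ is a compact ball with corners.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a bend.} There are $0<\epsilon\le\frac14$ and an area preserving diffeomorphism $\beta$ of the $(u,r)$-plane such that
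\begin{itemize}
\item $\beta=\on{id}$ on $\{u\ge1,\;r\ge-\frac12\}$,
\item $\beta=-\on{id}$ on $\{u\le-1,\;|r-1|\le\epsilon\}$,
\item $\beta$ maps $\{|u|\le1,\;|r-1|\le\epsilon\}$ into $\{|u|\le2,\;|r|\le\frac54\}$.
\end{itemize}
To construct it, bend the line $r=1$ into a U-shaped curve, by the identity for $u\ge1$, by $-\on{id}$ for $u\le-1$, and inside the square $[-1,1]^2$ in between. This extends to an area preserving embedding of a neighborhood of the union of the line, the quadrant, and the half-strip $\{u\le-1,|r-1|\le\frac14\}$. In both source and target, the complement consists of two half-planes of infinite area. So the embedding extends to the plane by Moser's argument (cf.\ \cite{GS79}). The third property holds for small $\epsilon$ by continuity.

\emph{Step 2: sorting.} View $(T^*\RR)^n$ as the phase space of $n$ particles with positions $x_i$, momenta $\xi_i$, and gaps $q_j=x_j-x_{j+1}$. For every set $S$ of $n$ vertices, we construct a translation invariant Lagrangian $\P_S\subset(T^*\RR)^n$ on which the momenta are bounded and the gaps are bounded below. We start with $\P_\emptyset$ a point and use induction on $v=\max S$.

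Choose $C$ so that $|\xi_i|\le C$ and $q_j\ge-C$ on all $\P_{S'}$ with $S'\subset\{0,\dots,v-1\}$. Put $a=C+4$, and choose $t=t_v$ larger than $C/\epsilon$ and than $\sum_{w<v}t_w$. Let $\beta_i$ be the symplectomorphism which fixes $x_i+x_{i+1}$, $\xi_i+\xi_{i+1}$, and all other particles, and which acts by $\beta$ on
\[
(u,r)=\big(x_i-x_{i+1}+a,\;(\xi_i-\xi_{i+1})/t\big).
\]
Define
\[
\P_S=\beta_{n-1}\cdots\beta_1\big(\{\xi=t\}\times\P_{S\setminus v}\big).
\]

Consider an input consisting of a new particle $(s,t)$ and old particles $(y_i,\eta_i)$, and denote the output by $\Psi(s;y)$. Put $u_i=s+ia-y_i$, so that $u_{i+1}\ge u_i+4$. If $u_1\le-1$, then $\beta_1$ acts by
\[
(s,t),(y_1,\eta_1)\;\mapsto\;(y_1-a,\eta_1),(s+a,t),
\]
and the $u$-coordinate seen by $\beta_2$ is $u_2$. These exchanges continue until the first index $i$ with $u_i>-1$, if there is one. If $u_i\ge1$, then $\beta_i$ acts trivially. If $|u_i|<1$, then after $\beta_i$ the particle in slot $i+1$ has position $\ge y_i-\frac32$ and momentum $\ge-\frac t8-\frac C2$. In either case, all later $\beta_l$ are evaluated at points with $u\ge1$ and $r\ge-\frac12$, so they act trivially.

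The output is thus obtained by inserting the new particle among the old ones and changing positions and momenta by bounded amounts. The gaps remain bounded below: next to the inserted particle, this follows from $u_{i-1}\le-1<u_i$. Moreover, if $y=(y',y'')$ and $y'$ has $l$ particles, then
\begin{equation}\label{eq:split}
\Psi(s;y)=
\begin{cases}
(\Psi(s;y'),\,y'')&\text{if }u_{l+1}\ge1,\\
(y'-a,\,\Psi(s+la;y''))&\text{if }u_l\le-1.
\end{cases}
\end{equation}

\emph{Step 3: large gaps.} We claim that, for large $R$,
\begin{equation}\label{eq:gap}
\P_S\cap\{q_j\ge R\}=\bigcup_{I\subset S,\;|I|=j}(\P_I\times\P_{S\setminus I})\cap\{q_j\ge R\}.
\end{equation}
Since gaps are bounded below, at a point of either side each of the first $j$ positions exceeds each of the others by $R-O(1)$.

At a point of the left side we have $|u_j|\ge1$, since otherwise $q_j$ would be bounded. Apply \eqref{eq:split} with $l=j-1$ if $u_j\ge1$, and with $l=j$ if $u_j\le-1$. The gap between $y'$ and $y''$ is large, so by induction $y'$ and $y''$ lie in the Lagrangians of complementary subsets of $S\setminus v$. This gives one inclusion.

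Conversely, take a point of the right side. It has the form of the first line of \eqref{eq:split} if $v\in I$, and of the second line otherwise. The gap between $y'$ and $y''$ is large, so $(y',y'')\in\P_{S\setminus v}$ by induction. The required inequality for $u_j$ holds because $R$ is large. This proves \eqref{eq:gap}.

\emph{Step 4: reduction.} The total momentum on $\P_S$ is $c_S=\sum_{v\in S}t_v$. The reduction at this level by translations is $\Pi^{n-1}$, with coordinates $q_j$ and $p_j=\xi_1+\dots+\xi_j$. Let $S$ be the set of vertices of $\sigma$ which are not in $\rho$. We define $\P(\rho,\sigma)$ to be the reduction of $\P_S$, translated by $c_\rho$ in each coordinate $p_j$.

By construction, $\P_S$ is the image of an affine Lagrangian under a symplectomorphism which commutes with translations and preserves total momentum. This gives (P1). Property (P2) is \eqref{eq:gap}, and the union is disjoint because the numbers $c_I$ are distinct.

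It remains to show that $\overline\P(\rho,\sigma)$ is a ball. Parametrize $\P_S$ by the initial positions $s\in\RR^S$, and let $\zeta$ be the Euler vector field of $\RR^S$. By induction, $\zeta x_i-x_i$ and $\zeta\xi_i$ are bounded. Indeed, outputs are permuted inputs plus constants, except when $|u_i|\le1$ for some $i$. In that case there is an additional smooth function of $(u_i,\eta_i)$, and $u_i$, $\eta_i$, $\zeta u_i$, $\zeta\eta_i$ are bounded. Hence $\zeta q_j=q_j+O(1)$. For large $R$, the field $\zeta$ points outward along all faces of the compact set $\overline\P(\rho,\sigma)\subset\RR^S/\RR$, which is therefore a star-shaped ball.
\end{proof}

\subsection{The tower}\label{sec:tower}

We fix a large $R$. The rays $\gamma_\tau$ are stacked according to the order $\prec$. Proposition \ref{prop:perm} is insensitive to the sign of the symplectic form on $\Pi$, and we choose the sign for which this order is the one in Proposition \ref{prop:gps}. By Moser's argument, we identify $\Pi$ with $\CC$ so that all $\gamma_\tau$ become radial. Let $\lambda_\Pi$ be the radial Liouville form.

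Let $W$ be a Liouville manifold. We call a function on $\Pi^j\times W$ \emph{tame} if it is $C^1$-bounded over each compact subset of $W$, and invariant under the Liouville flow of $W$ outside some compact subset of $W$. Put $\varphi=\sum|z_i|^2+\varphi_W$, where $\varphi_W\ge 0$ is proper and linear at infinity. If we add the differential of a tame function to the product Liouville form, then the resulting Liouville field satisfies
\begin{equation}\label{eq:tame}
Z\varphi=\varphi+O(1+\sqrt\varphi).
\end{equation}
In particular, large sublevel sets of $\varphi$ are Liouville domains.

We construct $(W_k,\lambda_k)$ by descending induction. Along the way we construct an open inclusion $\Pi\times W_{k+1}\subset W_k$ and, for each $k$-simplex $\tau$, a Lagrangian disk $D_\tau\subset W_k$ with center $o_\tau$ and cocore $L_\tau$. To start, $W_m$ is the set of $m$-simplices and $D_\sigma=L_\sigma=\{o_\sigma\}=\{\sigma\}$.

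Suppose $W_m,\dots,W_k$ are given. For $\dim\rho=k-1$, define
\begin{equation}\label{eq:V}
V_\rho=\bigcup_{\sigma>\rho}\P(\rho,\sigma)\times\{o_\sigma\}\;\subset\;\bigcup_{j\ge k}\Pi^{j-k}\times W_j=W_k.
\end{equation}
Lemmas \ref{lem:mfd}--\ref{lem:smooth} below show that, for $\rho\ne\emptyset$, this is an exact Lagrangian sphere, and they provide its parametrization. Simplices with the same vertices have no common coface, so their spheres are disjoint.

Given the spheres $V_\tau\subset W_{k+1}$, we build $W_k$ as follows. Choose compactly supported functions $g_\tau$ on $W_{k+1}$ which restrict to primitives of $\lambda_{k+1}$ on $V_\tau$. Let $g_\tau$ vanish near the spheres of the other simplices with the same vertices. Choose $C^1$-bounded functions $\chi_\tau$ on $\Pi$ which equal $1$ on a strip around $\gamma_\tau$ and vanish near the other rays. The form
\[
\lambda_\Pi+\lambda_{k+1}-\sum_\tau d(\chi_\tau g_\tau)
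\]
on $\Pi\times W_{k+1}$ vanishes on $\gamma_\tau\times V_\tau$. Hence $\gamma_\tau\times V_\tau$ meets a large level set of $\varphi$ in a Legendrian sphere. Attach Weinstein handles along these spheres and complete; the result is $W_k$.

By \eqref{eq:tame}, the linear homotopy back to the product form is a Liouville homotopy. It deforms the attaching spheres into the Legendrian lifts of the $V_\tau$. Thus $W_k$ is the total space of the Lefschetz fibration with vanishing cycles $V_\tau$.

Let $o_\tau$ be the center of the handle and $L_\tau$ its complete cocore. The Liouville flow identifies $W_k\setminus\bigcup L_\tau$ with $\Pi\times W_{k+1}$. Finally,
\[
D_\tau=\{o_\tau\}\cup(\gamma_\tau\times V_\tau)
\]
is a compact smooth disk on which $\lambda_k$ vanishes, and it meets $L_\tau$ transversely in $o_\tau$.

\begin{lem}\label{lem:mfd}
The set $V_\rho$ is a closed Lagrangian submanifold, with a decomposition
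\begin{equation}\label{eq:handles}
V_\rho=\bigcup_{\tau>\rho}\overline\P(\rho,\tau)\times D_\tau.
\end{equation}
For $\dim\tau=j\ge k$, there is an open set $O_\tau\subset W_j$ containing $L_\tau$ such that $V_\rho\cap(\Pi^{j-k}\times O_\tau)$ equals $\P(\rho,\tau)\times\on{int}D_\tau$ if $\tau>\rho$, and is empty otherwise.
\end{lem}

\begin{proof}
By (P2), the set $\P(\rho,\tau)\times D_\tau$ lies in $V_\rho$. Conversely, given a point of $\P(\rho,\sigma)\times\{o_\sigma\}$, apply (P2) at the first coordinate with $q\ge R$, if there is one. This proves \eqref{eq:handles}, so $V_\rho$ is compact.

By (P2), (P3), and descending induction on $j$, the projection of $V_\rho\cap(\Pi^{j-k}\times W_j)$ to $W_j$ lies in the union of the disjoint disks $D_\tau$ and a compact subset of $\{q\le R\}\times W_{j+1}$. Let $O_\tau$ be the complement of this compact set, of $\partial D_\tau$, and of the other disks. Then (P2) gives the stated intersection. These open pieces are smooth Lagrangians, and they cover $V_\rho$.
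\end{proof}

\begin{lem}\label{lem:exact}
For a suitable choice of the $g_\tau$ with $\dim\tau=m-1$, all $V_\rho$ are exact.
\end{lem}

\begin{proof}
Choose primitives $f_{\rho\sigma}$ of $\sum\lambda_\Pi$ on the contractible manifolds $\P(\rho,\sigma)$. On the end indexed by $\tau$, the function $f_{\rho\tau}+f_{\tau\sigma}-f_{\rho\sigma}$ is constant. These constants form a $2$-cocycle on the nerve of the poset $K\cup\{\emptyset\}$, which is contractible. After changing the primitives by constants, we may assume that the cocycle vanishes.

For $\dim\tau=m-1$, put $g_\tau(\sigma)=f_{\tau\sigma}$ if $\sigma>\tau$, and $0$ otherwise. Let $\dim\rho\le m-2$. On a top cell $\P(\rho,\sigma)\times\{\sigma\}$, the form $\sum\lambda_\Pi+\lambda_{m-1}$ has the primitive
\[
f_{\rho\sigma}-\sum_{\tau<\sigma,\;\dim\tau=m-1}f_{\tau\sigma}\,\chi_\tau,
\]
with $\chi_\tau$ evaluated on the last coordinate. On the end indexed by $\tau$ this equals $f_{\rho\tau}$, which does not depend on $\sigma$. The primitives therefore glue across the cells of codimension one. The form differs from $\lambda_k$ by an exact form, and the remaining cells have codimension at least two. So $V_\rho$ is exact.
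\end{proof}

We recall some facts from smoothing theory \cite{HM74}. Concordant smoothings of a PL manifold are diffeomorphic, concordances given near a closed subset extend, and every smoothing of a PL ball is a standard disk. We also use the product theorem. Let $E$ be a smoothed open PL ball and $D$ a PL manifold, and suppose that a smoothing of $E\times D$ is a product with $E$ near $E\times\partial D$. Then it is concordant, relative to a neighborhood of $E\times\partial D$, to the product of $E$ with a smoothing of $D$.

\begin{lem}\label{lem:smooth}
The parametrizations can be chosen inductively so that $V_\rho$ is a standard sphere for all $\rho\ne\emptyset$, and $V_\emptyset$ is diffeomorphic to $M$.
\end{lem}

\begin{proof}
By induction on dimension, choose Whitehead triangulations of the balls $\overline\P(\rho,\sigma)$ for which the product decompositions of their faces and collars are PL. Define polyhedra $|V_\rho|$ by the gluing \eqref{eq:handles}, using the cone $|D_\tau|$ over $|V_\tau|$ in place of $D_\tau$.

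We claim that $|V_\rho|$ is PL homeomorphic to the link of $\rho$. By descending induction, the $|D_\tau|$ with $\tau>\rho$ are balls. Then $|V_\rho|$ is a complex of PL balls
\[
\overline\P(\rho,\sigma_1)\times\dots\times\overline\P(\sigma_{l-1},\sigma_l)\times|D_{\sigma_l}|,
\]
indexed by the nonempty chains above $\rho$, where longer chains give smaller cells. Such a complex is PL homeomorphic to the nerve of its face poset. Here that nerve is the second barycentric subdivision of the link, which proves the claim. In particular, $|V_\emptyset|\cong K$ inherits a smoothing from $M$.

Suppose that the disks $D_\sigma$ with $\dim\sigma>j$ have been identified with smoothings of the $|D_\sigma|$. Suppose also that, after a concordance, the smoothing of $|V_\emptyset|$ is the glued one near the handles $\overline\P(\emptyset,\sigma)\times|D_\sigma|$ with $\dim\sigma>j$.

Let $\dim\tau=j$. The smoothing of the slightly enlarged handle $\overline\P(\emptyset,\tau)\times|D_\tau|$ is then a product near $\overline\P(\emptyset,\tau)\times V_\tau$. By the product theorem, a further concordance makes it a product with a smoothing of $|D_\tau|$ whose boundary is $V_\tau$. Choose a diffeomorphism of this smoothing with the standard disk, and use its restriction to parametrize $V_\tau$. This continues the induction. At the end, $V_\emptyset$ is concordant to $M$.
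\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We may assume that $M$ is connected, and we identify it with $V_\emptyset\subset W_0$.

\subsection{The symplectomorphism $W_0\cong T^*M$}

Call a Liouville form on $W_0$ \emph{adapted} if it restricts to zero on $M$ and differs from $\lambda_0$ by the differential of a compactly supported function. Adapted forms exist by Lemma \ref{lem:exact}. Their Liouville flows are complete, conformally symplectic, and preserve $M$. Let $G$ be the group generated by these flows. Put $\Omega_j=\Pi^j\times W_j\subset W_0$, so that $\Omega_{m+1}=\emptyset$.

\begin{lem}\label{lem:shrink}
For $0\le j\le m+1$, there is a compact set $Q_j\subset\Omega_j$ such that every compact subset of $W_0$ can be moved by $G$ into every neighborhood of $M\cup Q_j$.
\end{lem}

\begin{proof}
For $j=0$, take a large Liouville domain in $W_0$. Suppose $Q_j$ is given. We will find an adapted form whose backward flow moves $Q_j$ into every neighborhood of $M\cup Q_{j+1}$, for some compact $Q_{j+1}\subset\Omega_{j+1}$. Since this flow preserves $M$, that suffices.

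Let $\mu=\sum\lambda_\Pi+\lambda_j$ be the product form on $\Omega_j$, and let $f$ be a primitive of $\mu$ on $M\cap\Omega_j$. Where a coordinate $z_i$ has $q_i\ge R$, the manifold $M\cap\Omega_j$ is a product with one of the rays, and $f$ does not depend on $z_i$. Further, the projection of $M\cap\Omega_j$ to $W_j$ is precompact. So $f$ extends to a tame function $H'$ on $\Omega_j$.

Let $\tau$ be a $j$-simplex. By (P1), there is a symplectomorphism of pairs from $(\Pi^j,\P(\emptyset,\tau))$ to $(\CC^j,\RR^j)$. Choose a ball in $\CC^j$, centered at $0$, which contains the projection of $Q_j$. Let $H_\tau$ be a $C^1$-bounded function on $\Pi^j$ which agrees with $f(-,o_\tau)$ on $\P(\emptyset,\tau)$, and such that $\sum\lambda_\Pi-dH_\tau$ is the radial form of $\CC^j$ near this ball. It is obtained by interpolating between $H'(-,o_\tau)$ and the function required on the ball.

Let $U_\tau\subset O_\tau$ be the forward Liouville orbit of a small compact neighborhood of $o_\tau$ in $W_j$. It is a neighborhood of $L_\tau$. Choose functions $\kappa_\tau$ on $W_j$ with disjoint supports in the sets $O_\tau$, equal to $1$ near $U_\tau$, and Liouville invariant outside a compact set. Put
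\[
H=H'+\sum_\tau\kappa_\tau(H_\tau-H'),\qquad\nu=\mu-dH.
\]
By Lemma \ref{lem:mfd}, and since $\lambda_j$ vanishes on $D_\tau$, the function $H$ extends $f$. Hence $\nu$ restricts to zero on $M\cap\Omega_j$. Since $H$ is tame, \eqref{eq:tame} shows that the backward $\nu$-orbit of $Q_j$ is precompact in $\Omega_j$. Let $A$ be its limit set.

On $\Pi^j\times U_\tau$, the flow of $\nu$ is a product, and this set is forward invariant. So a backward orbit of a point of $Q_j$ which lies in $\Pi^j\times U_\tau$ at time $-T$ has been there at all times in $[-T,0]$. During this time, its $\Pi^j$-component has contracted radially towards $0\in\P(\emptyset,\tau)$, and its $W_j$-component has followed the backward Liouville flow towards $D_\tau$. Consequently,
\[
A\cap(\Pi^j\times\on{int}U_\tau)\subset\{0\}\times D_\tau\subset M.
\]
Let $Q_{j+1}$ be the complement in $A$ of the sets $\Pi^j\times\on{int}U_\tau$. It is a compact subset of $\Omega_{j+1}$, and $A\subset M\cup Q_{j+1}$.

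It remains to replace $\nu$ by an adapted form. If $\lambda$ is adapted, then $\nu=\lambda+dh$ on $\Omega_j$, where $h$ is locally constant on $M$. Each component of $\Omega_j$ meets $M$ in a connected set. For $j=m$ this set is a cell, and for $j<m$ it is the complement in $M$ of cells of codimension at least two. We may therefore assume that $h$ vanishes on $M\cap\Omega_j$. Multiplying $h$ by a cutoff function, equal to $1$ near the closure of the backward orbit of $Q_j$, gives the required adapted form.
\end{proof}

\begin{prop}
There is an exact symplectomorphism $W_0\cong T^*M$ which carries $M$ to the zero section.
\end{prop}

\begin{proof}
We use a back-and-forth argument of the kind familiar from monotone unions of cells. Let $X$ be $W_0$ or $T^*M$. A \emph{tube} in $X$ is the image of a closed disk bundle $T\subset T^*M$ under a symplectic embedding which is the identity on $M$.

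Apply Lemma \ref{lem:shrink} with $j=m+1$. The preimage of a Weinstein neighborhood of $M$ under an element of $G$ is a tube, as one sees by composing with a fiberwise rescaling and a cotangent lift. Hence $W_0$ is exhausted by tubes, and so is $T^*M$.

Choose a complete Liouville form on $X$ which is canonical near $M$, with flow $\phi^t$. The flow extends the Weinstein neighborhood to an embedding $\iota:T^*M\to X$. So every disk bundle embeds in $X$.

Let $e:T\to X$ be another such embedding. The maps
\[
e_s(x,\xi)=\phi^{-\log s}\big(e(x,s\xi)\big),\qquad0<s\le1,
\]
are symplectic embeddings which fix $M$. They extend smoothly to $s=0$ with $e_0=\iota|T$, because the derivative of $e$ induces the identity on the normal bundle of $M$. As $T$ retracts to $M$, this isotopy is Hamiltonian, so it extends to $X$. Thus any two embeddings of $T$ differ by a symplectomorphism of $X$.

It follows that an embedding of a tube of one of the two manifolds into the other extends to any larger tube: embed the larger tube arbitrarily, and correct by an ambient symplectomorphism. Extending a map and its inverse alternately yields a symplectomorphism which is the identity on $M$. It is exact because $M$ is exact in both manifolds and is a deformation retract of $T^*M$.
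\end{proof}

\subsection{The equivalence $\F(W_\bullet,W_{\bullet+1})\simeq\C^\bullet(K)$}

Equip $W_0\cong T^*M$ with the grading and orientation data given by the cotangent fibers, and restrict them to each $W_k$ along $\Pi^k\times W_k\subset W_0$. The zero section then defines an object of $\F(W_0)$. We avoid comparing degrees and signs by first proving the equivalence with twisted coefficients. All categories and functors below are $\ZZ$-linear.

\begin{prop}\label{prop:twisted}
There are a local system $\B$ on $K$, with all $\B_\sigma=\Mod_\ZZ$, and an equivalence of complexes
\[
\F(W_\bullet,W_{\bullet+1})\simeq\C^\bullet(K;\B),
\]
under which evaluation on the cocore $L_\tau$ corresponds to evaluation at $\tau$.
\end{prop}

\begin{proof}
We construct $\B$ on the simplices of dimension $\ge k$, together with the equivalences in degrees $\ge k$, by descending induction. For $k=m$, both sides are products of copies of $\Mod_\ZZ$ indexed by the $m$-simplices.

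Suppose the construction is complete in degrees $\ge k+1$. Passing to kernels gives
\[
\F(W_{k+1})\simeq\Z^{k+1}(K;\B).
\]
Let $\tau$ be a $k$-simplex and $\sigma$ a $(k+1)$-simplex. By Lemma \ref{lem:mfd}, the sphere $V_\tau$ meets $L_\sigma$ transversely in one point if $\sigma>\tau$, and does not meet it otherwise. Since $V_\tau$ is compact, its value on $L_\sigma$ is the ordinary Floer complex. This is a shift of $\ZZ$ in the first case and zero in the second.

So $V_\tau$ corresponds to an object of $\Z^{k+1}_\tau(K;\B)$. By Proposition \ref{prop:dir}(1), we may view it as an object of $\lim_{\sigma>\tau}\B_\sigma$, all of whose components are shifts of $\ZZ$. Tensoring with these components defines compatible equivalences $\Mod_\ZZ\to\B_\sigma$ for $\sigma>\tau$. This datum is exactly an extension of $\B$ to $\tau$ with $\B_\tau=\Mod_\ZZ$. For this extension,
\[
\delta E_\tau\simeq-\otimes V_\tau.
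\]
The $k$-simplices are pairwise incomparable, so these extensions can be made independently. Propositions \ref{prop:gps} and \ref{prop:dir}(2) now give
\[
\F(W_k,W_{k+1})\simeq\Dir\big((-\otimes V_\tau)_\tau\big)\simeq\Dir\big((\delta E_\tau)_\tau\big)\simeq\C^k(K;\B).
\]
This equivalence is compatible with the differentials and with evaluation.
\end{proof}

To finish, we repeat the induction step for the empty simplex. The zero section $M=V_\emptyset$ meets each cocore $L_v$ transversely in one point. It therefore defines an object of
\[
\F(W_0)\simeq\Z^0(K;\B)\simeq\lim_{\sigma\in K^{\on{op}}}\B_\sigma
\]
whose components are shifts of $\ZZ$. Such an object is a trivialization of $\B$. Together with Proposition \ref{prop:twisted}, this proves Theorem \ref{thm:main}.\qed

\section{Categorified Poincar\'e duality}

Let $\Bbbk$ be a field and $K$ an ordered complex of dimension $m$. We abbreviate $\C^k=\C^k(K;\on{Perf}\Bbbk)$ and $\Z^k=\Z^k(K;\on{Perf}\Bbbk)$, and write $E_\tau$ for $E_\tau(\Bbbk)$. By Proposition \ref{prop:dir}, the $E_\tau$ form a full exceptional collection in the proper category $\C^k$.

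We recall the terminology of \cite{BD19}. A \emph{right $d$-Calabi-Yau structure} on a proper category $\Z$ is an $S^1$-invariant trace $\HH(\Z)\to\Bbbk[-d]$ for which the pairings $\Hom(A,A')\otimes\Hom(A',A)\to\Bbbk[-d]$ are perfect. On a functor $\delta:\C\to\Z$, it consists of a right $(d-1)$-Calabi-Yau structure on $\Z$ and a nullhomotopy of its pullback to $\C$, such that the resulting sequences
\begin{equation}\label{eq:cy}
\Hom(A,A')\lra\Hom(\delta A,\delta A')\lra\Hom(A',A)^\vee[1-d]
\end{equation}
are fiber sequences.

Let $z$ be an $m$-cycle on $K$ with coefficients in $\Bbbk$. We construct traces from $z$. On a simplex, the exceptional collection and Lemma \ref{lem:local}(2) give natural identifications
\[
\HH(\C^k(\Delta^n))=C^k(\Delta^n;\Bbbk),\qquad\HH(\Z^k(\Delta^n))=Z^k(\Delta^n;\Bbbk).
\]
These diagrams are concentrated in degree zero, so their circle actions are canonically trivial. The homotopy limit of $C^l(\Delta^\sigma;\Bbbk)$ over $\sigma\in K$ is $C^l(K;\Bbbk)$. Resolving $Z^k$ by the $C^l$ with $l\ge k$, we obtain an invariant trace
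\[
\theta_k:\HH(\Z^k)\lra C^{\ge k}(K;\Bbbk)[k]\overset{z}{\lra}\Bbbk[k-m].
\]
The short exact sequences $Z^k\to C^k\to Z^{k+1}$ on the simplices provide a nullhomotopy of the pullback of $\theta_{k+1}$ to $\C^k$. On the kernel $\Z^k$, this nullhomotopy induces $\theta_k$ up to sign.

\begin{thm}\label{thm:pd}
The following are equivalent.
\begin{enumerate}
\item For all $0\le k\le m$, these data form a right $(m-k)$-Calabi-Yau structure on $\delta:\C^k\to\Z^{k+1}$.
\item $K$ is a $\Bbbk$-homology manifold with fundamental cycle $z$.
\end{enumerate}
In this case, $\theta_k$ is a right $(m-k)$-Calabi-Yau structure on $\Z^k$, and each $\delta:\C^k\to\C^{k+1}$ is a spherical functor.
\end{thm}

\begin{proof}
Put $d=m-k$. For a $k$-simplex $\tau$, let $C^*_\tau$ be the complex of ordinary cochains supported on the simplices which contain $\tau$. It computes the local cohomology of $K$ at an interior point of $\tau$. So (2) says that $z:C^*_\tau\to\Bbbk[-m]$ is a quasi-isomorphism for every $\tau$.

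Consider \eqref{eq:cy} for $A=A'=E_\tau$, and work first on a simplex $\sigma$. By Lemma \ref{lem:local}(4), the maps to Hochschild homology identify $\End(E_\tau)$ and $\End(\delta E_\tau)$ with the spaces of ordinary $k$-cochains and $(k+1)$-cocycles supported on cofaces of $\tau$. The second space is resolved by the cochains of degree $>k$ with this support. Passing to the limit over $\sigma$, we find
\[
\on{cofib}\big(\End(E_\tau)\to\End(\delta E_\tau)\big)\simeq C^*_\tau[k+1],
\]
and the induced map to $\Bbbk[1-d]$ is evaluation on $z$. Hence \eqref{eq:cy} is a fiber sequence for all pairs $(E_\tau,E_\tau)$ if and only if (2) holds. In particular, (1) implies (2).

Now assume (2). We argue by descending induction on $k$, starting from $\Z^{m+1}=0$. Suppose that $\theta_{k+1}$ is nondegenerate. It suffices to check \eqref{eq:cy} for $A=E_\tau$ and $A'=E_{\tau'}$, and we have dealt with $\tau=\tau'$.
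\begin{itemize}
\item If $\tau\prec\tau'$, then by Proposition \ref{prop:dir} the first map is an equivalence and the third term vanishes.
\item If $\tau\succ\tau'$, then the first term vanishes. The second map is the composite of the duality on $\Z^{k+1}$ with the dual of the equivalence $\Hom(A',A)\simeq\Hom(\delta A',\delta A)$.
\end{itemize}
So \eqref{eq:cy} is always a fiber sequence. For $A,A'\in\Z^k$ its middle term vanishes, which shows that $\theta_k$ is nondegenerate. This completes the induction.

Finally, let $\mathbb S_k$ be the Serre functor of $\C^k$, and let $\delta^L,\delta^R$ be the adjoints of $\delta:\C^k\to\C^{k+1}$. These exist because the categories are smooth and proper. By \eqref{eq:cy}, the cofiber of $\on{id}\to\delta^R\delta$ is the autoequivalence $\mathbb S_k[1-d]$. The same sequence in degree $k+1$ gives $\mathbb S_{k+1}\delta\simeq\delta[d-1]$. Hence
\[
\delta^R\simeq\mathbb S_k\,\delta^L\,\mathbb S_{k+1}^{-1}\simeq\mathbb S_k[1-d]\,\delta^L.
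\]
A functor whose cotwist $T$ is an equivalence and which satisfies $\delta^R\simeq T\delta^L$ is spherical \cite[\S2]{Add16}.
\end{proof}

In the terminology of \cite{CDW23}, the categorified cochains of a closed oriented homology $m$-manifold thus form a spherical complex, that is, a perverse schober on $\CC^m$ stratified by a complete flag.

\end{document}
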